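\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathrm{enc}}

\title{A Short Proof of the Succinctness of the Complement\\ and Intersection of Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gelade and Neven proved that a regular expression of size $O(n)$ can have a complement that needs size $2^{2^n}$. We give a short, self-contained proof of this theorem, valid for every alphabet with at least two symbols. It has two steps. First, an expression that contains every string over $k$ symbols as a factor, and in which each star has an unavoidable symbol, splits into two such expressions for $k-1$ symbols. Second, any expression for a suitable binary language becomes an expression of this kind, with $k=2^n$, when its leaves are relabeled. The same argument gives the exponential and double exponential lower bounds of Gelade and Neven for intersection, and their fixed-alphabet version of a theorem of Ehrenfeucht and Zeiger, with no loss in the exponents.
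\end{abstract}

\section{Introduction}

This paper concerns two questions on the size of regular expressions.
\begin{enumerate}
\item How large must an expression for the complement of $L(r)$ be, compared with $r$?
\item How large must an expression for $L(r_1)\cap\cdots\cap L(r_k)$ be, compared with $r_1,\ldots,r_k$?
\end{enumerate}
A detour through finite automata costs at most two exponentials in either case, and one exponential for intersection when $k$ is fixed. Gelade and Neven~\cite{GN08,GN12} showed that none of these exponentials can be saved. We give a simpler proof of their lower bounds, which are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
operation & input & alphabet size & lower bound\\\hline\hline
complement & one expression of size $O(n)$ & 2 & $2^{2^n}$\\\hline
intersection & two single-occurrence expr.\ of size $O(n^2)$ & $O(n^2)$ & $2^{n}$\\\hline
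intersection & $2n+1$ one-unambiguous expr.\ of size $O(n)$ & 2 & $2^{2^n}$\\\hline
\end{tabular}
\caption{The lower bounds proved in this paper.}
\label{tab}
\end{table}

We know of two earlier routes to such bounds. The first starts from the theorem of Ehrenfeucht and Zeiger~\cite{EZ76} that the walks in a complete graph on $n$ vertices need expressions of size $2^{n-1}$. Gelade and Neven redo its proof for walks written in binary. They show that each starred subexpression has an encoded vertex that it cannot avoid, build hard strings from nested high powers, and invoke a lemma of~\cite{EZ76} on the largest power of a string that an expression can contain. They then choose one minimal subexpression for each vertex and distinguish three ways in which two of these can be nested. Their intersection bounds use two further variants of the hard language.

The second route is due to Gruber and Holzer~\cite{GH08,GH09}, who obtained asymptotically tight bounds over a binary alphabet; see~\cite{GH14} for a survey. They show that star height is at most logarithmic in size, by bounding the cycle rank of an automaton built from the expression and applying Eggan's theorem~\cite{Eg63}. McNaughton's theorem~\cite{McN67} then reduces the problem to a lower bound on the cycle rank of a specific digraph.

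Our proof needs neither powers of strings nor star height and cycle rank. Its main idea is to decode the \emph{expression} before counting anything. A leaf that ends a block of bits always ends the same block, so that block can be written on the leaf as a single symbol. This keeps the size and removes both the encoding and the graph. What remains is a statement about arbitrary strings over $k$ symbols (Lemma~\ref{lem:split}), which follows from one minimal choice and one test string $pqp$. The hard language needs no separators, so the expression for its complement fits on one line.

Several ingredients are borrowed. Replacing a starred subexpression by $\eps$, so that it and the remainder can be counted separately, is the idea of~\cite{EZ76} as used in~\cite{GN08}. The terms \emph{cover}, \emph{sidekick} and \emph{normal} are adapted from these papers, and our hard language is essentially that of~\cite{GN08} with its separators erased. Concatenating two non-factors is the usual proof that thin sets are closed under union and product~\cite{BPR10}. Attaching a state to each position of an expression is in the spirit of~\cite{McN67}. The contribution here is the proof, not the order of growth of the bounds.

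\smallskip\noindent{\bf Outline.}
Section~2 fixes notation and recalls standard facts. Section~3 contains the lower bound argument. Sections~4 and~5 apply it to complement and to intersection, and Section~6 concludes.

\section{Preliminaries}

\subsection{Regular expressions}

Regular expressions are built from $\emptyset$, $\eps$ and alphabet symbols by $+$, concatenation and ${}^*$. The language of $r$ is $L(r)$. As in~\cite{GN08}, the \emph{size} $|r|$ is the number of nodes of the syntax tree. The \emph{width} $\|r\|$ is the number of leaves that carry an alphabet symbol. A \emph{subexpression} always means a particular occurrence, that is, a subtree. We write $r^k$ for $k$ concatenated copies of $r$, with $r^0=\eps$, and $B$ for the expression $(0+1)$. A string $w$ is a \emph{factor} of every string $uwv$.

Let $h$ map each symbol to a symbol or to $\eps$. Applying $h$ to the leaves of $r$ gives an expression $h(r)$ with $|h(r)|=|r|$ and $L(h(r))=h(L(r))$.

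If $L(r)$ is non-empty, then $\emptyset$ can be eliminated from $r$ without increasing its size. After that, every subexpression defines a non-empty language. By induction down the syntax tree, every subexpression $s$ then has a \emph{context}: a pair of strings $(u,v)$ with $uL(s)v\subseteq L(r)$.

\subsection{Markings, one-unambiguous expressions and SOREs}

The \emph{marking} $r^\flat$ of $r$ makes all symbol occurrences distinct by giving them subscripts. Dropping the subscripts maps $L(r^\flat)$ onto $L(r)$. The expression $r$ is \emph{one-unambiguous}~\cite{BW98} if, whenever $ucv$ and $uc'v'$ are in $L(r^\flat)$ for distinct marked symbols $c$ and $c'$, these two symbols remain distinct without their subscripts. It is a \emph{single-occurrence regular expression} (SORE) if no symbol labels two of its leaves.

\subsection{Finite automata}

The Glushkov automaton of $r$~\cite{Gl61,MY60} is an NFA for $L(r)$ whose states are an initial state and the symbols of $r^\flat$. With the subscripts kept on its transitions it accepts $L(r^\flat)$, and it is in state $c$ whenever it has just read $c$. This gives the following \emph{exchange property}, for every marked symbol $c$:
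\begin{equation}\label{eq:exchange}
ucv\in L(r^\flat)\ \text{ and }\ u'cv'\in L(r^\flat)\quad\Longrightarrow\quad u'cv\in L(r^\flat).
\end{equation}

For upper bounds only, we use the subset and product constructions, and the fact that an NFA over $\Sigma$ with $N$ states can be converted to a regular expression in time $O(N|\Sigma|4^N)$~\cite{MY60,EKSW05}.

\section{The theorem of Ehrenfeucht and Zeiger over a binary alphabet}

In our hard language, each block of bits in an odd position is repeated three blocks later.

\begin{definition}
For $m\ge1$, let $D_m$ be the set of all strings
\[
x_1y_1\,x_2y_2\cdots x_ky_k\qquad(k\ge0)
\]
whose \emph{blocks} $x_j,y_j\in\{0,1\}^m$ satisfy $y_{j+1}=x_j$ for $1\le j<k$. The \emph{trace} of such a string is $x_1\cdots x_{k-1}$, read as a string over the alphabet $\{0,1\}^m$.
\end{definition}

For example, $01\;00\;\;11\;01\;\;10\;11$ is in $D_2$, and its trace consists of the two symbols $01$ and $11$.

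\begin{theorem}\label{thm:main}
Let $r$ be a regular expression with $L(r)\subseteq D_m$, and let $C\subseteq\{0,1\}^m$ be non-empty. If every string over $C$ is a factor of the trace of some string in $L(r)$, then $|r|\ge 2^{|C|}$.
\end{theorem}

We first prove a lemma that involves no encoding. An expression $r$ \emph{covers} a string $w$ if $w$ is a factor of some string in $L(r)$. It covers a set $C$ of symbols if it covers every string in $C^*$. A \emph{sidekick} of an expression is a symbol that occurs in all non-empty strings of its language. An expression is \emph{normal} if each of its subexpressions of the form $t^*$ has a sidekick.

\begin{lemma}\label{lem:split}
If a normal expression $r$ covers a set $C$ of $k\ge1$ symbols, then $\|r\|\ge2^{k-1}$ and $|r|\ge2^k$.
\end{lemma}

\begin{proof}
The second bound follows from the first: $r$ then has at least $2^{k-1}$ leaves, at least $2^{k-1}-1$ binary nodes, and a star, since $L(r)$ is infinite. We prove the first by induction on $k$. The case $k=1$ is clear, so let $k\ge2$.

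Let $s$ be a minimal subexpression of $r$ that covers some set of $k-1$ symbols of $C$. It is not a leaf. It is not of the form $s_1+s_2$ or $s_1s_2$ either, because if $s_1$ does not cover $w_1$ and $s_2$ does not cover $w_2$, then neither of these expressions covers $w_1w_2$. So $s=t^*$. Let $a$ be a sidekick of $s$, and choose $C'\subseteq C\setminus\{a\}$ with $k-1$ elements. By the minimality of $s$, some $p\in C'^*$ is not covered by $t$.

Let $r'$ be $r$ with $s$ replaced by $\eps$. We claim that $r'$ covers $C'$. Take a non-empty $q\in C'^*$ and a string $z\in L(r)$ with a factor $pqp$. Fix a parse of $z$ by $r$, and call the non-empty factors of $z$ matched by single iterations of $t$ the \emph{rounds}. Every round contains $a$, and $pqp$ does not. A round that overlaps the middle $q$ would therefore reach beyond one end of $pqp$, and so contain $p$. This is impossible, since $t$ does not cover $p$. Hence deleting all rounds from $z$ leaves $q$ intact. The result is in $L(r')$, which proves the claim.

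Both $s$ and $r'$ are normal, since replacing $t^*$ by $\eps$ can only shrink the language of a subexpression. Each covers $k-1$ symbols, so by induction
\[
\|r\|=\|s\|+\|r'\|\ge2^{k-2}+2^{k-2}=2^{k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\emptyset$ does not occur in $r$. Strings of $L(r^\flat)$ are cut into blocks $x_1y_1\cdots x_ky_k$ like those of $L(r)$, and subscripts are ignored when blocks are compared. Call a marked symbol $c$ \emph{active} if, in some string $ucv\in L(r^\flat)$, it is the last symbol of a block $x_j$ with $j<k$.

In that string, $v=y_jx_{j+1}y_{j+1}\cdots x_ky_k$. Now let $u'cv'$ be any string of $L(r^\flat)$ containing $c$. By~\eqref{eq:exchange}, $u'cv$ is in $L(r^\flat)$ as well. Counting blocks from its right end, we see that $u'c$ ends with a complete $x$-block, and that this block equals $y_{j+1}$. Thus, \emph{wherever an active symbol $c$ occurs, it ends an $x$-block, and this block is always the same.} Let $h(c)$ be that block, viewed as one symbol, and let $h(c)=\eps$ for inactive $c$.

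Then $h$ maps each string $x_1y_1\cdots x_ky_k$ of $L(r^\flat)$ to $x_1\cdots x_{k-1}$ or to $x_1\cdots x_k$. So $h(r^\flat)$ covers $C$. It has the same size as $r$, and by Lemma~\ref{lem:split} it remains to show that it is normal.

Let $s=t^*$ be a subexpression of $r^\flat$, with context $(u,v)$. If no string of $L(s)$ contains an active symbol, every symbol is a sidekick of $h(s)$. Otherwise, fix $z_0\in L(s)$ containing an active symbol, and let $a$ be the block formed by the $m$ bits that follow the first active symbol of $z_0v$. Take any $z\in L(s)$ with $h(z)\ne\eps$. In the string $uzz_0v\in L(r^\flat)$, the last active symbol of $z$ and the first active symbol of $z_0$ end consecutive $x$-blocks, say $x_j$ and $x_{j+1}$. Then $x_j=y_{j+1}=a$, so $h(z)$ ends in $a$. Hence $a$ is a sidekick of $h(s)$.
\end{proof}

The four-letter theorem of~\cite{GN08} is a special case. For $n\ge2$, let $\enc(i)$ be the binary representation of $i<n$ on $m=\lceil\log_2n\rceil$ bits. Their language $K_n$ consists of the strings
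\[
\enc(i_1)\$\enc(i_0)\#\;\enc(i_2)\$\enc(i_1)\#\;\cdots\;\enc(i_k)\$\enc(i_{k-1})\#
\]
with $k\ge1$ and $0\le i_0,\ldots,i_k<n$.

\begin{corollary}
Every regular expression for $K_n$ has size at least $2^n$, whereas $K_n$ is accepted by a DFA with $O(n^2)$ states.
\end{corollary}

\begin{proof}
Replace $\$$ and $\#$ by $\eps$ and apply Theorem~\ref{thm:main} with $C=\{\enc(0),\ldots,\enc(n-1)\}$. A DFA only has to store one complete number, a prefix or suffix of a second one, and a constant amount of control information. There are fewer than $4n$ bit strings of length at most $m$.
\end{proof}

\section{Complementing regular expressions}

We can now prove the main theorem of~\cite{GN08}, where part~(2) is stated for four letters.

\begin{theorem}\label{thm:compl}
Let $\Sigma$ be an alphabet with at least two symbols.
\begin{enumerate}
\item Given a regular expression $r$, one can construct an expression for $\Sigma^*\setminus L(r)$ in time $O(2^{|r|+1}\cdot|\Sigma|\cdot4^{2^{|r|+1}})$.
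\item For every $n\ge1$ there is an expression $r_n$ of size $O(n)$ such that every expression for $\Sigma^*\setminus L(r_n)$ has size at least $2^{2^n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The Glushkov automaton has at most $|r|+1$ states. Determinize it, complement it, and convert the result to an expression.

(2) Assume $0,1\in\Sigma$ and put
\[
r_n=(B^{2n})^*\Bigl(B(\eps+B)^{2n-2}\;+\;(\eps+B)^{n-1}\bigl(0B^{3n-1}1+1B^{3n-1}0\bigr)B^*\Bigr).
\]
The first summand yields the binary strings whose length is not a multiple of $2n$. Among the other binary strings, the second summand yields those in which a bit of some $x_j$ differs from the bit $3n$ positions later, that is, those with $x_j\ne y_{j+1}$ for some $j<k$. Therefore $\{0,1\}^*\setminus L(r_n)=D_n$.

Given an expression for $\Sigma^*\setminus L(r_n)$, replace all symbols other than $0$ and $1$ by $\emptyset$. This gives an expression of the same size for $D_n$, and Theorem~\ref{thm:main} applies with $C=\{0,1\}^n$.
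\end{proof}

\section{Intersecting regular expressions}

The product of the Glushkov automata of $k$ expressions of size at most $\ell$ has at most $(\ell+1)^k$ states. So their intersection has an expression of exponential size for fixed $k$, and of double exponential size in general. We prove the matching lower bounds for the same restricted classes as~\cite{GN08}.

\begin{theorem}
Let $n\ge1$.
\begin{enumerate}
\item There are two SOREs of size $O(n^2)$ such that every expression for their intersection has size at least $2^n$.
\item There are $2n+1$ one-unambiguous expressions over $\{0,1\}$, each of size $O(n)$, such that every expression for their intersection has size at least $2^{2^n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take symbols $b_0,\ldots,b_n$ and $a_{i,j}$ for $0\le i<n$ and $0\le j\le n$, and the SOREs
\[
\Bigl(\sum_{i<n}b_i\sum_{j\le n}a_{i,j}\Bigr)^*b_n
\qquad\text{and}\qquad
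\Bigl(\sum_{j\le n}\bigl(\eps+\sum_{i<n}a_{i,j}\bigr)b_j\Bigr)^*.
\]
Their intersection consists of the walks $b_{i_0}a_{i_0,i_1}b_{i_1}\cdots a_{i_{k-1},i_k}b_{i_k}$ with $k\ge0$, $i_0,\ldots,i_{k-1}<n$ and $i_k=n$. Let $r$ be an expression for it without $\emptyset$, and put $h(a_{i,j})=j$ and $h(b_i)=\eps$. Then $h(r)$ covers $\{0,\ldots,n-1\}$.

To see that $h(r)$ is normal, let $s=t^*$ be a subexpression of $r$ with context $(u,v)$. We may assume that some $z_0\in L(s)$ contains an $a$-symbol; let $a_{i,j}$ be its first one. For every $z\in L(s)$ the string $uzz_0v$ is a walk, so $h(z)$ is empty or ends in $i$. Thus $i$ is a sidekick of $h(s)$, and Lemma~\ref{lem:split} gives $|r|\ge2^n$.

(2) We use blocks of length $m=n+1$, whose first bit serves to announce the end of the string. For $1\le i\le n$, the expression
\[
e_i=0\,B^{i-1}\bigl(0B^{3m-1}0+1B^{3m-1}1\bigr)B^{n-i}
\]
matches four blocks such that the first starts with $0$ and agrees with the fourth in bit $i+1$. Take the $2n+1$ expressions
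\[
e_i^*\quad\text{and}\quad B^{2m}\,e_i^*\,1B^{2m-1}\quad(1\le i\le n),\qquad (B^m0B^n)^*.
\]
They have size $O(n)$. They are one-unambiguous, since the two branches of each sum start with different bits, and each star is either followed by nothing, or followed by $1$ while its body starts with $0$.

The first family compares $x_j$ with $y_{j+1}$ for odd $j$, the second does so for even $j$, and the last expression makes every $y$-block start with $0$. Their intersection therefore consists of the strings $x_1y_1\cdots x_ky_k\in D_m$ in which $k\ge2$ is even, $x_k$ starts with $1$, and all other blocks start with $0$. The traces of these strings are all strings of odd length over $C=0\{0,1\}^n$. Since $|C|=2^n$, Theorem~\ref{thm:main} gives the bound.
\end{proof}

\section{Conclusion}

The lower bounds of Gelade and Neven for complement and intersection all follow from one lemma: a normal expression that covers $k$ symbols splits into two that cover $k-1$ symbols each. Passing to a fixed alphabet only requires relabeling leaves. The argument does not determine the best constant $c$ for which complementing an expression of size $\ell$ can require size $2^{2^{c\ell}}$.

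\end{document}
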